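\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\crb}{\mathrm{R}}
\newcommand{\Dom}{\mathrm{Dom}}

\title{A short proof of the Stein effect\\ for the drift of a Gaussian process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Privault and R\'eveillac on the risk
of the drift estimator $X+D\log F$, where $F$ is a positive functional of a
Gaussian process $X$. The Laplacian of $F$ is tested against the bounded
variable $1/(F+\varepsilon)$. This requires no divergence operator, no series
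expansion of $X$ and no second derivative of $\log F$, and it shows that the
risk is automatically finite when $F$ is superharmonic. The minimaxity of $X$,
originally derived from Gaussian filtering, is obtained from a rotation and
the Cauchy-Schwarz inequality.
\end{abstract}

\section{Introduction}

Let $X$ be a Gaussian vector in $\real^d$ with identity covariance and unknown
mean. As an estimator of that mean, $X$ has quadratic risk $d$, which is both
the Cram\'er-Rao bound and the minimax risk. When $d\geq3$ it is nevertheless
beaten everywhere by the estimator $(1-(d-2)/|X|^2)X$ of James and
Stein~\cite{js}.

The same effect appears when one observes a path
$$X_t=u_t+X^u_t,\qquad t\in[0,T],$$
made of an unknown drift $u$ and a centered Gaussian noise $X^u$. Berger and
Wolpert~\cite{bw} exhibited it by shrinking Karhunen-Lo\`eve coordinates.

Stein~\cite{stein} explained the finite-dimensional effect in two steps. He
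first computed the risk of a general estimator $X+g(X)$ by integration by
parts, and then substituted $g=\mathrm{grad}\log f$. Privault and
R\'eveillac~\cite{pr,pra} carried both steps over to Gaussian processes. Their
main result (Theorem~3.6 of \cite{pra}, which consists of Lemma~5.1 and
Propositions~5.2 and~5.3 of \cite{pr}) is an unbiased risk estimate together
with the formula
\begin{equation}\label{intro}
\E_u\left[\int_0^T|X_t+D_t\log F-u_t|^2\mu(dt)\right]
=\crb+4\E_u\left[\frac{\Delta\sqrt F}{\sqrt F}\right].
\end{equation}
Here $D$ is a Malliavin derivative, $\Delta=\int_0^TD_tD_t\,\mu(dt)$, and
$\crb$ is the risk of $X$, which they show to be the minimax risk.

In \cite{pr} the first step rests on the divergence operator and is carried
out separately for Paley-Wiener and Karhunen-Lo\`eve expansions, see also
\cite{sure}. The second step differentiates $D_t\log F$, although the
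hypotheses on $F$ do not place this variable in the domain of the derivative,
cf.\ Remark~\ref{gap}. Musta, Pratelli and Trevisan~\cite{mpt}, who treat
Sobolev risks for Brownian motion, take the same two steps and assume second
order regularity of the logarithm. The minimax risk is found in \cite{pr,pra}
by computing a posterior law on path space in terms of inverses of covariance
operators.

In this paper we start from $\Delta F$ instead of the risk. Testing it against
$1/(F+\varepsilon)$ and letting $\varepsilon$ decrease to $0$ gives
\begin{equation}\label{introkey}
\E_u\left[\frac{\Delta F}{F}\right]
=\E_u\left[\int_0^T\eta_t\,(X^u_t+\eta_t)\,\mu(dt)\right],
\qquad\eta=\frac{DF}{F},
\end{equation}
and \eqref{intro} follows by completing a square. The mechanism is still
Stein's integration by parts. The gain is that the test function is bounded,
so that a finite-dimensional Gaussian shift and continuity are enough, and
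that the term $\eta_t^2$ has a sign, so that its integrability comes out of
the proof. For the minimax risk we take as prior a multiple of the noise,
and no posterior law has to be computed.

The devices used here are classical in other settings. Testing a positive
supersolution against its reciprocal goes back at least to Moser~\cite{moser},
see also Picone's identity in \cite{ah}. Deriving integration by parts from
the Cameron-Martin shift is standard, and is the route indicated in
\cite{mpt}. Our two lower bounds are instances of the arguments of Hammersley,
Chapman and Robbins, see \cite{cr}, and of van Trees, see \cite{gl}.

Sections~\ref{s2} and~\ref{s3} identify $\crb$ as the Cram\'er-Rao bound and
as the minimax risk. The main theorem does not depend on them: its whole proof
consists of Lemma~\ref{ibp} and the argument following Theorem~\ref{main}.
Section~\ref{s6} deduces the inadmissibility of $X$. The potential theory and
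the simulations of \cite{pr} are not revisited.

\section*{Notation}

Let $\Omega$ be a vector space of paths on $[0,T]$, for example $C([0,T])$,
with the $\sigma$-algebra generated by the canonical process $X$. All
processes, including $X$, are taken jointly measurable, and an estimator is
any such process. Under $\P$, $X$ is centered Gaussian with covariance
$\gamma$, and $\gamma(t,\cdot)\in\Omega$ for all $t$. Under $\P_u$ the process
$X^u=X-u$ has law $\P$. We fix a finite Borel measure $\mu$ on $[0,T]$ and
write $\langle\cdot,\cdot\rangle_u$ and $\|\cdot\|_u$ for the scalar product
and norm of $L^2(\P_u\otimes\mu)$. The risk of $\xi$ is thus $\|\xi-u\|_u^2$,
and that of $X$, assumed finite, is
$$\crb=\|X^u\|_u^2=\int_0^T\gamma(t,t)\,\mu(dt).$$

Let $H$ be the Hilbert space, separable as in \cite{pr}, spanned by vectors
$\chi_t$ with $\langle\chi_s,\chi_t\rangle_H=\gamma(s,t)$. The map
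$\chi_t\mapsto X^u_t$ extends to a linear isometry $h\mapsto X^u(h)$ from $H$
into $L^2(\P_u)$. For fixed $t$ and $s\in\real$ put
$$\Lambda_s=\exp\left(sX^u_t-s^2\gamma(t,t)/2\right).$$
Then $\E_u[\Lambda_se^{X^u(h)}]=\exp(s\langle h,\chi_t\rangle_H+\|h\|_H^2/2)$.
Since Laplace transforms determine laws, for bounded measurable $g$ we get
\begin{equation}\label{shift}
\E_u[g(Z+sc)]=\E_u[\Lambda_s\,g(Z)],\qquad
Z=(X^u(h_i))_{i\leq n},\quad c=(\langle h_i,\chi_t\rangle_H)_{i\leq n}.
\end{equation}

\section{Efficient estimation}\label{s2}

Call $\xi$ unbiased if $\E_v[\xi_t-v_t]=0$ for all drifts $v$ and all $t$. For
deterministic drifts, \eqref{shift} with $h_i=\chi_{t_i}$ says that
\begin{equation}\label{cm}
d\P_{u+s\gamma(t,\cdot)}=\Lambda_s\,d\P_u.
\end{equation}
When $\gamma(s,t)=\int_0^{s\wedge t}\sigma_r^2dr$ one may also allow the
adapted drifts for which $\P_u$ is given by the Girsanov density
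$\exp(\int_0^T\dot u_r\sigma_r^{-2}dX_r-\frac12\int_0^T\dot u_r^2\sigma_r^{-2}dr)$.
Dividing two such densities gives \eqref{cm} again. As noted in \cite{mpt},
the estimator need not be adapted.

\begin{prop}\label{crbound}
Cram\'er-Rao bound. Every unbiased estimator $\xi$ satisfies
$\|\xi-u\|_u^2\geq\crb$ for all $u$.
\end{prop}

\begin{proof}
Unbiasedness at $u$ and at $u+s\gamma(t,\cdot)$ gives
$\E_u[(\xi_t-u_t)(\Lambda_s-1)]=s\gamma(t,t)$. If $\gamma(t,t)>0$, the
Cauchy-Schwarz inequality yields
$$\E_u[|\xi_t-u_t|^2]\geq\frac{s^2\gamma(t,t)^2}{e^{s^2\gamma(t,t)}-1}
\longrightarrow\gamma(t,t),\qquad s\to0,$$
and we integrate in $t$.
\end{proof}

\section{Minimax estimation}\label{s3}

We now allow arbitrary estimators.

\begin{prop}\label{minimax}
Minimaxity of $X$. We have $\inf_\xi\sup_{v\in\Omega}\|\xi-v\|_v^2=\crb$.
\end{prop}

\begin{proof}
The choice $\xi=X$ gives the upper bound. Let $Y$ and $Y'$ be independent with
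law $\P$, let $a>0$, and view $V=Y+aY'$ as an observation with drift $aY'$.
The process $W=aY-Y'$ is jointly Gaussian with $V$ and uncorrelated with it,
hence independent of it. Consequently, if $\xi_t(V)$ is square-integrable,
$$\E[(\xi_t(V)-aY'_t)W_t]=a\gamma(t,t),\qquad\E[W_t^2]=(1+a^2)\gamma(t,t).$$
By the Cauchy-Schwarz inequality,
$\E[|\xi_t(V)-aY'_t|^2]\geq a^2\gamma(t,t)/(1+a^2)$, and this is trivially true
if $\xi_t(V)$ is not square-integrable. A supremum dominates an average, so
$$\sup_{v\in\Omega}\|\xi-v\|_v^2
\geq\int_0^T\E[|\xi_t(V)-aY'_t|^2]\,\mu(dt)\geq\frac{a^2}{1+a^2}\,\crb.$$
Let $a\to\infty$.
\end{proof}

\begin{remark}
The supremum may be restricted to the linear span of the functions
$\gamma(s,\cdot)$, which lies in the Cameron-Martin space. Choose
$(\chi_{t_k})_{k\geq1}$ total in $H$ and let $\pi_n$ be the orthogonal
projection onto the span of its first $n$ terms. Repeat the proof with drift
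$aY'(\pi_n\chi_t)$ and $W_t=aY(\pi_n\chi_t)-Y'(\pi_n\chi_t)$. Then $\crb$ is
replaced by $\int_0^T\|\pi_n\chi_t\|_H^2\mu(dt)$, which increases to $\crb$.
\end{remark}

\section{Integration by parts on Gaussian space}\label{s4}

This section and the next use only that $X^u$ is a measurable centered
Gaussian process with covariance $\gamma$ under $\P_u$. They hold on any
probability space, and for random drifts as well.

Let $\mathcal S$ consist of the variables $F=f(X^u(h_1),\ldots,X^u(h_n))$ with
$h_i\in H$ and $f\in C_b^\infty(\real^n)$, and put
$$\nabla F=\sum_{i=1}^n\partial_if(X^u(h_1),\ldots,X^u(h_n))\,h_i.$$
As usual, $\Dom(\nabla)$ is the domain of the closure of $\nabla$ from
$L^2(\P_u)$ to $L^2(\P_u;H)$.

\begin{definition}
For $F\in\Dom(\nabla)$ let $D_tF=\langle\nabla F,\chi_t\rangle_H$. Let
$\mathcal D$ be the set of $F\in\Dom(\nabla)$ such that $D_tF\in\Dom(\nabla)$
for all $t$ and $(D_tD_tF)_{t\in[0,T]}\in L^1(\P_u\otimes\mu)$. For
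$F\in\mathcal D$ let
$$\Delta F=\int_0^TD_tD_tF\,\mu(dt).$$
\end{definition}

This $D_tF$ is the variable $(\Gamma\nabla F)(t)$ of \cite{pr}, because
$(\Gamma h)(t)=\E_u[X^u(h)X^u_t]$ in both frameworks of that paper. Since
$|D_tF|^2\leq\gamma(t,t)\|\nabla F\|_H^2$, we always have $\|DF\|_u<\infty$.

\begin{lemma}\label{ibp}
Let $F,G\in\Dom(\nabla)$, and let $\varphi\in C^1(\real)$ be bounded with
bounded derivative. For every $t\in[0,T]$,
\begin{equation}\label{green}
\E_u[\varphi(F)D_tG]
=\E_u\big[G\,\big(\varphi(F)X^u_t-\varphi'(F)D_tF\big)\big].
\end{equation}
\end{lemma}

\begin{proof}
For $F,G\in\mathcal S$, this is the derivative at $s=0$ of \eqref{shift} with
$g(Z)=G\varphi(F)$, where $g$ and its gradient are bounded. In general take
$F_k,G_k\in\mathcal S$ converging to $F,G$ in graph norm, with $F_k\to F$
a.s. Since $\varphi$ and $\varphi'$ are bounded and continuous, the variables
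$\varphi(F_k)$, $\varphi(F_k)X^u_t$ and $\varphi'(F_k)D_tF_k$ converge in
$L^2(\P_u)$, as do $G_k$ and $D_tG_k$. Hence \eqref{green} passes to the limit.
\end{proof}

The closability of $\nabla$, which the definitions presuppose, also follows
from the case $F,G\in\mathcal S$. If $G_k\to0$ and $\nabla G_k\to U$ in $L^2$,
take $\varphi(x)=x$ on the range of $F$ to get
$\E_u[F\langle U,\chi_t\rangle_H]=0$ for all $F\in\mathcal S$ and all $t$,
whence $U=0$.

\section{Superefficient estimators}\label{s5}

For a.s.\ positive $F\in\mathcal D$, the quantities in \eqref{intro} are given,
as in \cite{pr}, by the chain rule:
\begin{equation}\label{chain}
D_t\log F=\frac{D_tF}{F},\qquad
4\,\frac{\Delta\sqrt F}{\sqrt F}
=2\,\frac{\Delta F}{F}-\int_0^T\left|\frac{D_tF}{F}\right|^2\mu(dt).
\end{equation}
We take these as definitions, so nothing is assumed about $\log F$ or
$\sqrt F$, cf.\ Remark~\ref{meaning}.

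\begin{theorem}[Privault and R\'eveillac]\label{main}
\ 

\noindent (i) Unbiased risk estimate. Let $\xi\in L^2(\P_u\otimes\mu)$, with
$\xi_t\in\Dom(\nabla)$ for all $t$ and
$(D_t\xi_t)_{t\in[0,T]}\in L^1(\P_u\otimes\mu)$. Then
$$\|X+\xi-u\|_u^2
=\crb+\|\xi\|_u^2+2\E_u\left[\int_0^TD_t\xi_t\,\mu(dt)\right].$$

\noindent (ii) Stein-type estimator. Let $F\in\mathcal D$ be a.s.\ positive.
Then
\begin{equation}\label{risk}
\begin{aligned}
\|X+D\log F-u\|_u^2
&=\crb-\|D\log F\|_u^2+2\E_u\left[\frac{\Delta F}{F}\right]\\
&=\crb+4\E_u\left[\frac{\Delta\sqrt F}{\sqrt F}\right]
\end{aligned}
\end{equation}
whenever the first right-hand side has a meaning in $[-\infty,\infty]$, and
all terms are then finite.
\end{theorem}

\begin{proof}
(i) Take $\varphi=1$ and $G=\xi_t$ in \eqref{green} and integrate in $t$. This
identifies the cross term $\langle X^u,\xi\rangle_u$ in $\|X^u+\xi\|_u^2$.

(ii) Let $\eta=DF/F$ and $\eta^\varepsilon=DF/(F+\varepsilon)$,
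$\varepsilon>0$. In \eqref{green} take $G=D_tF$ and
$\varphi(x)=1/(x+\varepsilon)$ for $x\geq0$. Integration in $t$ gives
$$\E_u\left[\frac{\Delta F}{F+\varepsilon}\right]
=\langle\eta^\varepsilon,X^u+\eta^\varepsilon\rangle_u.$$
Let $\varepsilon\downarrow0$. The left side tends to $\E_u[\Delta F/F]$ by
monotone convergence of positive and negative parts, and
$|\eta^\varepsilon|\uparrow|\eta|$. The right side is at least
$\|\eta^\varepsilon\|_u(\|\eta^\varepsilon\|_u-\sqrt\crb)$. So
$\|\eta\|_u=\infty$ would force $\E_u[\Delta F/F]=+\infty$, which is the
meaningless case $\infty-\infty$. Therefore $\|\eta\|_u<\infty$, and by
dominated convergence
\begin{equation}\label{key}
\E_u\left[\frac{\Delta F}{F}\right]=\langle\eta,X^u+\eta\rangle_u.
\end{equation}
Since $\|X^u+\eta\|_u^2=\crb-\|\eta\|_u^2+2\langle\eta,X^u+\eta\rangle_u$, this
is the first equality in \eqref{risk}. The second is \eqref{chain}.
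\end{proof}

In the situation of (ii), the risk is strictly below the bound $\crb$ of
Propositions~\ref{crbound} and~\ref{minimax} as soon as $\Delta\sqrt F\leq0$
a.s., with strict inequality on a set of positive probability. If
$\Delta F\leq0$ a.s., then (ii) applies with no integrability left to check,
and the risk is at most $\crb-\|D\log F\|_u^2$.

The hypotheses may also be placed on the square root alone. Let $F=G^2$ with
$G\in\mathcal D$, $G>0$ and $\Delta G\leq0$ a.s., so that $D\log F=2\eta$ with
$\eta=DG/G$. Then \eqref{key} for $G$ gives \eqref{intro} at once:
$$\|X^u+2\eta\|_u^2=\crb+4\langle\eta,X^u+\eta\rangle_u
=\crb+4\E_u[\Delta G/G].$$

\begin{remark}\label{meaning}
We compare the statement with that of \cite{pr,pra}, which has the same
hypotheses and leaves implicit that its terms are defined.

(a) Formulas \eqref{chain} agree with the closed operators whenever $\log F$,
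respectively $\sqrt F$ and all $D_t\sqrt F$, lie in $\Dom(\nabla)$. Indeed
$\nabla$ obeys the chain rule for $C^1$ functions with bounded derivatives,
and $\nabla G=0$ a.s.\ on $\{G=0\}$ (\cite{nualart}, Propositions~1.2.3
and~1.3.16). On $\{1/k<F<k,\ |D_tF|<k\}$, the variables $\log F$, $\sqrt F$
and $D_tF/(2\sqrt F)$ coincide with such functions of $(F,D_tF)$.

(b) Suppose only that $\|D\log F\|_u<\infty$, as is the case when
$\log F\in\Dom(\nabla)$, and that the last expectation in \eqref{risk} exists.
Then $\E_u[\Delta F/F]$ exists by \eqref{chain}, and (ii) applies.

(c) Some proviso is necessary. For $F=X^u(h)^2$ with
$\int_0^T\langle h,\chi_t\rangle_H^2\mu(dt)=1$, \eqref{chain} gives
$\Delta\sqrt F=0$ a.s., while $\|D\log F\|_u^2=4\E_u[1/F]=\infty$.
\end{remark}

\section{Superharmonic examples}\label{s6}

Let $u$ be deterministic, and assume that the functions $\gamma(s,\cdot)$ span
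a subspace of $L^2(\mu)$ of dimension at least $n\geq3$. The Gram-Schmidt
procedure gives finite linear combinations $h_1,\ldots,h_n$ of the $\chi_s$
such that the functions $e_i(t)=\langle h_i,\chi_t\rangle_H$ are orthonormal in
$L^2(\mu)$. Let $Z_1,\ldots,Z_n$ be the same combinations of the observations
$X_s$. Each $Z_i-X^u(h_i)$ is constant and the $h_i$ are linearly independent,
so $Z$ is a nondegenerate Gaussian vector. For $f\in C_b^\infty(\real^n)$ we
have $f(Z)\in\mathcal D$ and
$$D_tf(Z)=\sum_{i=1}^ne_i(t)\,\partial_if(Z),\qquad
\Delta f(Z)=\sum_{i=1}^n\partial_i^2f(Z).$$
The estimators below have the form introduced in \cite{stein56}. The case
$b=0$ is the James-Stein type estimator considered in \cite{bw,pr}.

\begin{prop}
Inadmissibility of $X$. For every $b\geq0$ and $u\in\Omega$, the estimator
$$X_t-\frac{n-2}{b+|Z|^2}\sum_{i=1}^nZ_ie_i(t),\qquad t\in[0,T],$$
has risk
$$\crb-(n-2)\,\E_u\left[\frac{(n-2)|Z|^2+2nb}{(b+|Z|^2)^2}\right]<\crb.$$
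\end{prop}

\begin{proof}
For $b>0$ this estimator is $X+D\log F$ with $F=(b+|Z|^2)^{1-n/2}$, and
$$\frac{\Delta F}{F}=-\frac{n(n-2)b}{(b+|Z|^2)^2}\leq0,\qquad
\int_0^T|D_t\log F|^2\mu(dt)=\frac{(n-2)^2|Z|^2}{(b+|Z|^2)^2},$$
so \eqref{risk} gives the result. Both quantities are bounded, uniformly in
$b$, by a multiple of $|Z|^{-2}$, which is integrable since $n\geq3$. The case
$b=0$ follows by dominated convergence.
\end{proof}

\begin{remark}\label{gap}
Part (ii) of Theorem~\ref{main} is not a special case of part (i). Take $n=3$
and $F=|Z|^2\in\mathcal D$. Then $\Delta F/F=6/|Z|^2$ is integrable, so
\eqref{risk} holds. However the gradient of $z\mapsto2\,e(t)\cdot z/|z|^2$ has
norm $2|e(t)|/|z|^2$, which is not square-integrable near the origin of
$\real^3$. Hence $D_t\log F\notin\Dom(\nabla)$ whenever $e(t)\neq0$.
\end{remark}

\end{document}
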